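# Stability of double EPW-sextics: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Grady proved, with the help of a computer, that a lagrangian subspace of $\bigwedge^3\mathbb C^6$ fails to be $\mathrm{SL}_6$-stable exactly when it satisfies one of twelve flag conditions. We give a short proof by hand. We also give short proofs of his theorems on lagrangians whose plane sextics have simple singularities, and on the irreducible components of the GIT boundary.

## 0. Introduction

Let $V$ be a complex vector space of dimension $6$. Wedge product makes $\bigwedge^3V$ a symplectic space; let $\mathbb{LG}$ be the variety of its lagrangian subspaces. A generic $A\in\mathbb{LG}$ determines a hyperkähler fourfold, called a double EPW-sextic. The quotient
$$\mathfrak M:=\mathbb{LG}/\!/\mathrm{SL}(V)$$
compactifies the moduli space of these fourfolds. O'Grady's study of $\mathfrak M$ in [OG] rests on the following theorem, whose twelve strata are defined in Table 1.

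**Theorem A** ([OG, Thm. 2.1.1]). *A lagrangian is not stable if and only if it belongs to one of the twelve standard non-stable strata.*

The proof in [OG] subdivides a Weyl chamber using $23$ hyperplanes. A computer lists the rays of the subdivision, and each ray is analyzed in tables. We know of no other proof. For general algorithms in the same spirit see [GMMS].

We treat all one-parameter subgroups at once. The numerical function is the integral of $2\dim(A\cap L)-\dim L$ along the weight filtration. An identity among the weights lets us spread the first step of the filtration over the others. If $A$ lies in no stratum, the corrected integrand is at most $-2$ on eight subspaces. Every other subspace that can occur, with one exception, differs from one of these by at most two basis vectors, and this controls the sign.

We also reprove two results that build on Theorem A. Let $\Theta_A$ be the set of $W\in\mathrm{Gr}(3,V)$ with $\bigwedge^3W\subset A$. Each such $W$ carries a degeneracy locus $C_{W,A}\subset\mathbb P(W)$, which is a sextic curve or the whole plane.

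**Theorem B.** *If $\Theta_A=\emptyset$, or if $C_{W,A}$ is a curve with simple singularities for some $W\in\Theta_A$, then $A$ is stable.*

In [OG] the hypothesis is imposed on all $W\in\Theta_A$. The proof there goes stratum by stratum, using a classification of families of incident planes and Taylor expansions of determinants. Ours uses one weight inequality.

Let $\mathfrak B_{\mathcal X}\subset\mathfrak M$ be the image of the semistable part of the stratum $\mathcal X$, and let $\partial\mathfrak M$ be the complement of the image of the stable locus.

**Theorem C** ([OG, Thm. 5.1.1]). *We have*
$$\mathfrak B_{\mathcal A}=\mathfrak B_{\mathcal A^\vee},\quad \mathfrak B_{\mathcal C_1}=\mathfrak B_{\mathcal C_2},\quad \mathfrak B_{\mathcal E_1}=\mathfrak B_{\mathcal E_2^\vee},\quad \mathfrak B_{\mathcal E_1^\vee}=\mathfrak B_{\mathcal E_2}.$$
*The boundary $\partial\mathfrak M$ has exactly eight irreducible components, namely the $\mathfrak B_{\mathcal X}$ for $\mathcal X=\mathcal A,\mathcal C_1,\mathcal D,\mathcal E_1,\mathcal E_1^\vee,\mathcal F_1,\mathcal F_2,\mathcal N_3$. Their dimensions are $1,2,3,2,2,1,5,3$.*

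The proof in [OG] solves a separate GIT problem for each component. We read all eight off a single Luna slice, a familiar tool in such questions (compare [La]).

No result of [OG] is assumed. We do not treat the remaining part of that work, which describes where the period map may be indeterminate on $\partial\mathfrak M$.

**Notation and conventions.** A 1-PS is a non-trivial homomorphism $\lambda\colon\mathbb C^\times\to\mathrm{SL}(V)$. We let $\mu(A,\lambda)$ be the least weight occurring in a generator of $\bigwedge^{10}A$. By the Hilbert–Mumford criterion [MFK, Thm. 2.1], $A$ is stable (semistable) if and only if $\mu(A,\lambda)<0$ (respectively $\le0$) for every 1-PS.

Given a basis $v_1,\dots,v_6$ of $V$, a *triple* $I=ijk$, with $i<j<k$, stands for $v_I=v_i\wedge v_j\wedge v_k$. We order triples componentwise and identify a set of triples with its span. We put $[I]:=\{J\mid J\le I\}$. If $\lambda(s)v_i=s^{r_i}v_i$ we put $r_{ijk}:=r_i+r_j+r_k$. Complementary triples have opposite weights.

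## 1. Preliminaries

### 1.1. The strata

Let $\lambda$ be a 1-PS, diagonalized with $r_1\ge\dots\ge r_6$. For real $t\ge0$ let
$$L_t:=\{I\mid r_I>t\}.$$
Let $L^1\subset\dots\subset L^p$ be the distinct non-zero subspaces among the $L_t$. The *$\lambda$-type* of $A$ is the sequence $(\dim A\cap L^i)_i$.

The spaces $[145]$, $[136]$, $[235]$ have dimensions $6,7,7$, and $[156]$, $[236]$, $[345]$ have dimension $10$. We will also use the following chain, indexed by dimension:
$$K_2=\{123,124\},\qquad K_4=K_2\cup\{125,134\},\qquad K_6=K_4\cup\{126,234\},$$
$$K_7=K_6\cup\{135\},\qquad K_8=K_7\cup\{145\}.$$

**Table 1.** Standard non-stable strata. Subscripts on weights denote repetition.

| $\mathcal X$ | weights of $\lambda_{\mathcal X}$ | $L^1,\dots,L^p$ | $\mathbf n_{\mathcal X}$ |
|---|---|---|---|
| $\mathcal A$ | $(5,-1_5)$ | $[156]$ | $(5)$ |
| $\mathcal A^\vee$ | $(1_5,-5)$ | $[345]$ | $(5)$ |
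| $\mathcal C_1$; $\mathcal C_2$ | $(1_3,-1_3)$ | $[123],[236]$ | $(1,4)$; $(0,6)$ |
| $\mathcal D$ | $(1,0_4,-1)$ | $[145]$ | $(3)$ |
| $\mathcal E_1$; $\mathcal E_2$ | $(4,1_2,-2_3)$ | $[123],[136]$ | $(1,3)$; $(0,4)$ |
| $\mathcal E_1^\vee$; $\mathcal E_2^\vee$ | $(2_3,-1_2,-4)$ | $[123],[235]$ | $(1,3)$; $(0,4)$ |
| $\mathcal F_1$; $\mathcal F_2$ | $(1_2,0_2,-1_2)$ | $K_2,K_6$ | $(2,2)$; $(1,3)$ |
| $\mathcal N_3$ | $(2,1,0_2,-1,-2)$ | $K_2,K_4,K_8$ | $(1,2,4)$ |

The stratum $\mathbb B_{\mathcal X}$ is the set of $A$ whose type with respect to some conjugate of $\lambda_{\mathcal X}$ is at least $\mathbf n_{\mathcal X}$ in every entry. It is closed because the flag variety is complete. These are the strata of [OG], where types are recorded by successive differences and indices run from $0$ to $5$.

### 1.2. The numerical function

Given $A$, put $\delta(L):=2\dim(A\cap L)-\dim L$. Adding one triple to $L$ changes $\delta$ by $\pm1$. Hence, for sets of triples $L$ and $M$,
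$$|\delta(L)-\delta(M)|\le|L\,\triangle\,M|.\tag{1}$$
The next claim is Mumford's formula for Grassmannians, summed by parts.

**Claim 1.2.1.** $\displaystyle\mu(A,\lambda)=\int_0^\infty\delta(L_t)\,dt.$

*Proof.* Let $U_e\subset\bigwedge^3V$ be the subspace of weight $e$. Let $A_0=\lim_{s\to0}\lambda(s)A$ and $d_e=\dim(A_0\cap U_e)$. Then $\mu(A,\lambda)=\sum e\,d_e$ and $\dim(A\cap L_t)=\sum_{e>t}d_e$. Since $A_0$ is a graded lagrangian, $d_{-e}=\dim U_e-d_e$. Thus $\mu(A,\lambda)=\sum_{e>0}e(2d_e-\dim U_e)$, which is the integral. ∎

**Claim 1.2.2.** *If the $\lambda_{\mathcal X}$-type of $A$ is at least $\mathbf n_{\mathcal X}$, then $\mu(A,\lambda_{\mathcal X})\ge0$. Equality holds exactly when the type is $\mathbf n_{\mathcal X}$.*

*Proof.* For $\mathcal C_1,\mathcal C_2$ the integral is $2\delta([123])+\delta([236])$. In the other rows it is a positive multiple of $\sum_i\delta(L^i)$. Each expression vanishes at $\mathbf n_{\mathcal X}$. ∎

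## 2. One-parameter subgroups and the stable locus

### 2.1. Set-up

In this section we prove Theorem A. By Claim 1.2.2 the strata consist of non-stable points, so it remains to prove the following.

**Proposition 2.1.1.** *If $A$ belongs to no standard non-stable stratum, then $\mu(A,\lambda)<0$ for every 1-PS $\lambda$.*

Fix such an $A$ and a 1-PS $\lambda$. Let $x_i:=r_i-r_{i+1}\ge0$ and
$$m:=r_{135}=\tfrac12(x_1+x_3+x_5)\ge0.$$
The weights we need are
$$\begin{gathered}r_{124}=m+x_2+x_4,\qquad r_{125}=m+x_2,\qquad r_{134}=m+x_4,\\ r_{235}=m-x_1,\qquad r_{145}=m-x_3,\qquad r_{136}=m-x_5,\\ r_{123}=r_{124}+x_3,\qquad r_{126}=r_{136}+x_2,\qquad r_{234}=r_{235}+x_4.\end{gathered}$$
In particular $r_{124}>0$, and
$$r_{123}-r_{124}=x_3=r_{136}+r_{235}.\tag{2}$$

### 2.2. A corrected integrand

Let $\epsilon:=\delta([123])=\pm1$. For a set of triples $L$ put
$$\kappa(L):=|L\cap\{136,235\}|-|L\cap\{245,146\}|,\qquad \eta(L):=\delta(L)+\epsilon\,\kappa(L).$$

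**Lemma 2.2.1.** $\displaystyle\mu(A,\lambda)=\int_0^{r_{124}}\eta(L_t)\,dt.$

*Proof.* The range $t\ge r_{124}$ contributes $\epsilon x_3$ to the integral of Claim 1.2.1. A triple $I$ lies in $L_t$ for $t$ in an interval of length $\max(r_I,0)$. Since $245$ and $146$ are the complements of $136$ and $235$, we get $\int_0^{r_{124}}\kappa(L_t)\,dt=r_{136}+r_{235}$. This equals $x_3$ by (2). ∎

**Lemma 2.2.2.** *We have $\eta(M)\le-2$ when $M$ is one of*
$$[126],\ [234],\ [145],\ [156],\ [345],\ [136],\ [235],\ [236].$$

*Proof.* On the first five $\kappa=0$. Every $2$-dimensional subspace of $[126]=v_1\wedge v_2\wedge V$ or of $[234]=\bigwedge^3\langle v_1,\dots,v_4\rangle$ is the space $K_2$ of a suitable basis. As $A\notin\mathbb B_{\mathcal F_1}$, it meets these two $4$-dimensional spaces in dimension at most $1$. The next three bounds hold because $A$ is not in $\mathbb B_{\mathcal D}$, $\mathbb B_{\mathcal A}$, $\mathbb B_{\mathcal A^\vee}$.

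On $[136]$ we have $\kappa=1$. If $\epsilon=1$ then $\delta\le-3$, because $A\notin\mathbb B_{\mathcal E_1}$. If $\epsilon=-1$ then $\delta\le-1$, because $A\notin\mathbb B_{\mathcal E_2}$. The same applies to $[235]$, using $\mathcal E_1^\vee$ and $\mathcal E_2^\vee$.

On $[236]$ we have $\kappa=2$. If $\epsilon=1$ then $\delta\le-4$, because $A\notin\mathbb B_{\mathcal C_1}$. If $\epsilon=-1$ then $\delta\le0$, because $A\notin\mathbb B_{\mathcal C_2}$. ∎

Call a set of triples an *ideal* if it is closed downwards and contains no complementary pair. For $0\le t<r_{124}$ the set $L_t$ is an ideal containing $K_2$.

**Lemma 2.2.3.** *Let $L\ne K_7$ be an ideal containing $K_2$. Then $\eta(L)\le0$. If equality holds, then $L$ is one of*
$$K_2,\quad K_4,\quad K_6,\quad [135]\cup\{126\},\quad [135]\cup\{234\},\quad\text{an ideal containing }K_8.\tag{3}$$
*Moreover $\eta(K_7)$ is odd and at most $1$.*

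*Proof.* We compare $L$ with a space $M$ of Lemma 2.2.2 such that $\kappa(M)=\kappa(L)$. By (1),
$$\eta(L)\le|L\,\triangle\,M|-2.$$

Suppose that $135\notin L$. Then $L$ consists of $K_2$, the first $i$ terms of $(125,126)$ and the first $j$ terms of $(134,234)$. Take $M=[126]$ if $i\ge j$ and $M=[234]$ otherwise. We get $\eta(L)\le-|i-j|$, and $i=j$ gives $K_2,K_4,K_6$.

If $135\in L$, the possibilities are as follows.

| case | $L$ | $M$ |
|---|---|---|
| $136,235\notin L$ | $[135]$ and any of $126,145,234$ | $[145]$ |
| $136\in L$; $235,146\notin L$ | $[136]$ and any of $145,234$ | $[136]$ |
| $235\in L$; $136,245\notin L$ | $[235]$ and any of $126,145$ | $[235]$ |
| $136,235\in L$ | $[136]\cup[235]$ and at most one of $236,145$ | $[236]$ |
| $146\in L$ | $[146]$ and at most one of $156,234$ | $[156]$ |
| $245\in L$ | $[245]$ and at most one of $345,126$ | $[345]$ |

In the first row $|L\triangle M|$ equals $3$ for $K_7$. It equals $2$ for $[135]\cup\{126\}$, $[135]\cup\{234\}$ and $K_8$, and is smaller otherwise. In each other row $|L\triangle M|\le2$, with equality only if $L\supset K_8$. Finally, $\eta(K_7)=\delta(K_7)$ is odd. ∎

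### 2.3. Proof of Proposition 2.1.1

Suppose that $\mu(A,\lambda)\ge0$. Say that an ideal *occurs* if it equals $L_t$ for some $0\le t<r_{124}$. It then does so on an interval of positive length. Note that $\{I\mid r_I\ge\rho\}$ occurs whenever $0<\rho\le r_{124}$.

Assume first that $K_7$ occurs and $\eta(K_7)=1$. Then $\dim(A\cap K_6)\ge3$. As $A\notin\mathbb B_{\mathcal F_2}$, we get $A\cap K_2=0$, that is, $\eta(K_2)=-2$. Now $L_t=K_2$ on an interval of length $\ell=\min(x_2,x_4)$. On the other hand, $L_t=K_7$ requires both $r_{136}\le t<r_{126}$ and $r_{235}\le t<r_{234}$. So $\ell>0$, and $K_7$ occurs on an interval of length at most $\ell$. Lemmas 2.2.1 and 2.2.3 give $\mu(A,\lambda)\le-2\ell+\ell<0$, a contradiction.

Thus the integrand of Lemma 2.2.1 is nowhere positive, and so it vanishes identically. *Every ideal that occurs has $\eta=0$ and appears in (3).* No ideal in (3) contains exactly one of $125$ and $134$, so $x_2=x_4$.

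**Case $x_2=x_4=0$.** Here $m=r_{124}>0$. The ideal $\{I\mid r_I\ge m\}$ occurs and contains $135$, so by (3) it contains $126$ or $234$. It then contains $136$ or $235$, which have the same weights as these. By (3) again it contains $K_8$. Hence $r_{234},r_{145},r_{126}\ge m$, which forces $x_1=x_3=x_5=0$. This contradicts $m>0$.

**Case $x_2=x_4>0$.** Now $K_2$ occurs, so $\dim(A\cap K_2)=1$. Since $A\notin\mathbb B_{\mathcal F_2}$, we have $\eta(K_6)<0$. The ideal $L_m$ contains $K_4$ and not $135$, so by (3) it equals $K_4$. Thus $\dim(A\cap K_4)=2$, and $A\notin\mathbb B_{\mathcal N_3}$ gives
$$\delta(K_8)\le-2.\tag{4}$$

Since $126,234\notin L_m$, we have $x_1,x_5>0$, and so $m>0$. The ideal $L=\{I\mid r_I\ge m\}$ contains $135$, but neither $136$ nor $235$. By (3) and (4) it is $[135]\cup\{126\}$ or $[135]\cup\{234\}$. This has two consequences:

- $x_3>0$, because $145\notin L$.
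- $\epsilon=-1$. Indeed, adding one triple to $L$ gives $M=[136]$ or $M=[235]$, so $-2\ge\eta(M)\ge-1+\epsilon$.

By (2), $\rho:=\max(r_{136},r_{235})$ is positive. The ideal $L'=\{I\mid r_I\ge\rho\}$ occurs and contains $136$ or $235$, so it contains $K_8$. It contains neither $146$ nor $245$, whose weights are $r_{136}-x_3$ and $r_{235}-x_3$. Hence $L'$ is obtained by adding $\kappa(L')$ triples to $K_8$. By (1) and (4),
$$0=\eta(L')=\delta(L')-\kappa(L')\le\delta(K_8)\le-2.$$
This contradiction proves the proposition, and with it Theorem A. ∎

## 3. Plane sextics of non-stable lagrangians

### 3.1. The main result of the section

Let $W\in\Theta_A$ and choose a decomposition $V=W\oplus U$. We identify the symplectic space $(\bigwedge^3W)^\perp/\bigwedge^3W$ with
$$E:=\textstyle(\bigwedge^2W\wedge U)\oplus(W\wedge\bigwedge^2U).$$
Then $A=\bigwedge^3W\oplus B$ with $B\subset E$ lagrangian. For $[w]\in\mathbb P(W)$, the image of $w\wedge\bigwedge^2V$ in $E$ is the lagrangian
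$$\mathcal G_w=\textstyle(w\wedge W\wedge U)\oplus(w\wedge\bigwedge^2U).$$
By definition, $C_{W,A}$ is the zero scheme of the determinant $P$ of the bundle map $\mathcal G\to(E/B)\otimes\mathcal O_{\mathbb P(W)}$.

A plane curve has *simple singularities* if it is reduced, has no point of multiplicity at least $4$, and has no consecutive triple points. The last condition means that blowing up a triple point never produces a triple point above it.

**Proposition 3.1.1.** *If $A$ is not stable and $W\in\Theta_A$, then $C_{W,A}$ is not a curve with simple singularities.*

### 3.2. A weight inequality

Choose $\lambda$ with $\mu(A,\lambda)\ge0$. By Claim 1.2.1 this number depends only on the weights of $\lambda$ and on the flag spanned by the ordered basis. Any flag has an adapted basis containing a basis of $W$. So we may assume that $\lambda$ is diagonal in a basis $w_1,w_2,w_3,u_1,u_2,u_3$, where the $w_i$ span $W$ and the $u_k$ span $U$.

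Let $a_1\ge a_2\ge a_3$ be the weights of the $w_i$, and let $b_k$ be the weight of $u_k$. Put $a=\sum a_i=-\sum b_k$ and $c_i=a_i-a/3$. Write $w=\sum X_iw_i$.

O'Grady observed that $P$ is invariant under the suitably normalized action of elements fixing $W$, $U$ and a generator of $\bigwedge^{10}A$ [OG, §3.2]. The next lemma extends this to subgroups that need not fix $A$.

**Lemma 3.2.1.** *The form $P$ has degree $6$, and every monomial $X^\alpha$ occurring in it satisfies*
$$\alpha\cdot c\le-\mu(A,\lambda).$$

*Proof.* Read indices modulo $3$. The space $\mathcal G_w$ is the direct sum of the three planes $w\wedge W\wedge u_k$ and the three lines spanned by $w\wedge u_{k+1}\wedge u_{k+2}$. Write $\curlywedge$ for the product in $\bigwedge E$. The determinant of the $k$-th plane is generated by
$$\textstyle\sum_iX_i\,(w_i\wedge w_{i+1}\wedge u_k)\curlywedge(w_i\wedge w_{i+2}\wedge u_k).$$
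The coefficient of $X_i$ has weight $a_i+a+2b_k$ here, and weight $a_i-a-b_k$ in the generator of the $k$-th line.

Multiplying the six generators gives a generator $g(w)$ of $\bigwedge^9\mathcal G_w$. It has degree $6$, and its coefficient of $X^\alpha$ has weight $\sum\alpha_ia_i-a=\alpha\cdot c+a$. Now $P(w)$ is the pairing of $g(w)$ with a generator $\beta$ of $\bigwedge^9B$. The pairing is $\lambda$-invariant, and the least weight in $\beta$ is $\mu(A,\lambda)-a$. The inequality follows. ∎

*Proof of Proposition 3.1.1.* We may assume $P\ne0$. Every monomial of $P$ has $\alpha\cdot c\le0$. There are four cases; the first three are the usual analysis of non-stable sextics (compare [Sh]).

(i) $c_2<0$. Then $\alpha\cdot c=(c_2-c_3)(\alpha_1-\alpha_3)-3c_2(\alpha_1-2)$, which is positive if $\alpha_1\ge3$. So $[w_1]$ has multiplicity at least $4$.

(ii) $c_1>c_2\ge0$. Then $\alpha\cdot c=(c_1-c_2)(\alpha_1-\alpha_3)+3c_2(2-\alpha_3)$, which is positive if $\alpha_1>\alpha_3$. So $P(1,x,y)$ lies in the ideal $(x^2,y)^3$. Substituting $y=xy'$ shows that at $[w_1]$ the curve has consecutive triple points or multiplicity at least $4$.

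(iii) $c_1=c_2>0$. Then $\alpha_3\ge2$, so $X_3^2$ divides $P$.

(iv) $c=0$. The lemma gives $\mu(A,\lambda)=0$. As $g(w)$ has pure weight $a$, only the lowest component of $\beta$ contributes to $P$. So we may replace $B$ by its limit under $\lambda$, and assume that $B$ is graded.

Then $P=\prod_eP_e$, where $P_e$ is the determinant of the weight-$e$ block $\mathcal G_e\to E_e/B_e$. The blocks are square because $P\neq0$. Since $B$ and $\mathcal G$ are lagrangian, the transpose of this block is $B_{-e}\to E_{-e}/\mathcal G_{-e}$. Its determinant and $P_{-e}$ both agree, up to a constant, with the determinant of $\mathcal G_{-e}\oplus B_{-e}\to E_{-e}$. Hence $R^2$ divides $P$, where $R=\prod_{e>0}P_e$.

The six summands of $\mathcal G$ each have degree $-1$, and their weights are $\pm s_k$, with $s_k=2a/3+b_k$. So $\deg R$ is the number of non-zero $s_k$. If all $s_k$ vanished, then $a=\sum s_k=0$ and $\lambda$ would be trivial. Therefore $\deg R>0$, and $C_{W,A}$ is not reduced. ∎

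### 3.3. Proof of Theorem B

By Proposition 3.1.1 it suffices to show that $\Theta_A\neq\emptyset$ when $A$ is not stable. By Theorem A, $A$ satisfies one of the conditions of Table 1. Let $[ijk]$ be the first space in that row which $A$ is required to meet non-trivially.

The decomposable vectors in $\mathbb P([ijk])$ form a Schubert variety of dimension $i+j+k-6$. Its codimension is $0$ for $[123]$ and $[124]$. For $[145],[136],[235],[156],[345],[236]$ it is $1,2,2,3,3,4$, while $\mathbb P(A\cap[ijk])$ has dimension at least $2,3,3,4,4,5$. So the two meet. ∎

**Remark 3.3.1.** This choice of $W$, with $\lambda=\lambda_{\mathcal X}$, also gives the finer list of singularities in [OG, Thm. 3.1.1]. Assume $P\ne0$.

- The strata $\mathcal A,\mathcal D,\mathcal E_1$ fall under (i).
- The strata $\mathcal E_2,\mathcal N_3$ fall under (ii), except that $\mathcal E_2$ falls under (i) if $\bigwedge^3W=[123]$.
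- The strata $\mathcal C_2,\mathcal E_2^\vee,\mathcal F_1,\mathcal F_2$ fall under (iii).
- The strata $\mathcal E_1^\vee,\mathcal A^\vee,\mathcal C_1$ fall under (iv), with $\deg R=2,3,3$.

## 4. The GIT-boundary

In this section we prove Theorem C. Three ideas come from [OG]: the reduction in Subsection 4.1, the lagrangian $A_*$ (there called $A_{III}$), and the use of stabilizers to separate components. Let $\pi\colon\mathbb{LG}^{ss}\to\mathfrak M$ be the quotient map.

### 4.1. Split lagrangians

For a conjugate $\lambda$ of $\lambda_{\mathcal X}$, let $\mathbb S_{\mathcal X}(\lambda)$ be the set of $\lambda$-invariant lagrangians of type $\mathbf n_{\mathcal X}$. It is a product of Grassmannians and at most one lagrangian Grassmannian, and it is a connected component of the fixed locus of $\lambda$.

Let $A\in\mathbb B_{\mathcal X}$ be semistable. By Claim 1.2.2, for a suitable $\lambda$ it has type exactly $\mathbf n_{\mathcal X}$, and $\mu(A,\lambda)=0$. Its limit under $\lambda$ is therefore a semistable point of $\mathbb S_{\mathcal X}(\lambda)$. Hence
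$$\mathfrak B_{\mathcal X}=\pi\big(\mathbb S_{\mathcal X}(\lambda)^{ss}\big).$$
This set is irreducible or empty. It is closed because $\mathbb B_{\mathcal X}$ is closed and invariant.

For an invariant lagrangian, replacing $\lambda$ by $\lambda^{-1}$ changes the type $(n_i)$ to $(\dim L^i-n_i)$. This fixes $\mathcal D,\mathcal F_2,\mathcal N_3$ and gives the four equalities of Theorem C. By Theorem A, $\partial\mathfrak M$ is the union of the eight remaining sets. From now on $\mathcal X$ is one of these eight indices.

### 4.2. A lagrangian fixed by a maximal torus

Call the following ten triples *faces*:
$$123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.\tag{5}$$
No two are complementary, so they span a lagrangian $A_*$. Each pair of indices $ab$ lies in exactly two faces $I,J$, and we put $\chi_{ab}:=r_I+r_J$. We regard $r_I$ and $\chi_{ab}$ as characters of the diagonal torus $T\subset\mathrm{SL}(V)$.

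Each index lies in five faces, so $T$ fixes a generator of $\bigwedge^{10}A_*$. A vector fixed by a maximal torus has closed orbit [Lu2]. Thus $A_*$ is semistable, and its orbit is closed in $\mathbb{LG}^{ss}$. Let $H$ be its stabilizer and $N$ the normal space to its orbit.

**Claim 4.2.1.** *The identity component of $H$ is $T$. The weights of $N$ are $-2r_I$ for the ten faces and $-\chi_{ab}$ for the fifteen pairs.*

*Proof.* The tangent space $\mathrm S^2A_*^\vee$ has a basis indexed by unordered pairs $I,J$ of faces, possibly equal, with weights $-r_I-r_J$. Let $\xi$ be the root vector sending $v_b$ to $v_a$. It gives the symmetric form $(\xi v_I)\wedge v_J$, which is non-zero exactly when $I\cap J=\{b\}$ and $a\notin I\cup J$.

The faces through $b$ cut out a pentagon on the other five indices, and exactly one pair of disjoint sides misses $a$. So the thirty root vectors correspond bijectively, up to scalars, to the basis vectors with $|I\cap J|=1$. The remaining basis vectors have $I=J$ or $|I\cap J|=2$. ∎

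We apply Luna's slice theorem [Lu1] in a saturated affine neighborhood of $A_*$. It gives a smooth affine $H$-invariant locally closed subvariety $S\ni A_*$, whose tangent space is complementary to that of the orbit, and an étale $H$-equivariant map $\phi\colon(S,A_*)\to(N,0)$. They have the following properties:

- The maps $S/\!/H\to\mathfrak M$ and $S/\!/H\to N/\!/H$ are étale.
- For $A\in S$, the stabilizer of $A$ in $\mathrm{SL}(V)$ equals that of $\phi(A)$ in $H$.
- The orbit of $A\in S$ is closed in $\mathbb{LG}^{ss}$ if and only if $H\phi(A)$ is closed.

### 4.3. Dimensions

For each $\mathcal X$, Table 2 gives a conjugate $\lambda$ of $\lambda_{\mathcal X}$ in $T$. The positive entries of the third column show that $A_*\in\mathbb S_{\mathcal X}(\lambda)$. The zeros of that column and the pairs in the fourth index the weights of the fixed space $N^\lambda$.

The last column is a positive combination of those weights, up to an overall sign. It is the zero character, because every index appears in it equally often.

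**Table 2.**

| $\mathcal X$ | $(r_1,\dots,r_6)$ | $r_I$ on the faces (5) | $\chi_{ab}=0$ | relation |
|---|---|---|---|---|
| $\mathcal A$ | $(5,-1_5)$ | $3_5,-3_5$ | $23,24,35,46,56$ | sum of the five $\chi_{ab}$ |
| $\mathcal C_1$ | $(1_3,-1_3)$ | $3,1_2,-1_2,1,-1_4$ | $14,15,24,26,35,36$ | sum of the six $\chi_{ab}$ |
| $\mathcal D$ | $(1,0_4,-1)$ | $1_3,0_2,-1,0,-1,0,-1$ | $16,23,45$ | $r_{146}+r_{156}+r_{245}+r_{345}+\chi_{23}$ |
| $\mathcal E_1$ | $(4,1_2,-2_3)$ | $6,3_2,0_3,-3_4$ | $16,24,35$ | $r_{146}+r_{156}+2r_{236}+\chi_{24}+\chi_{35}$ |
| $\mathcal E_1^\vee$ | $(2_3,-1_2,-4)$ | $6,3_2,-3_2,0_2,-3,0,-3$ | $14,15,45$ | $2r_{236}+r_{245}+r_{345}+\chi_{14}+\chi_{15}$ |
| $\mathcal F_1$ | $(1_2,0_2,-1_2)$ | $2_2,0_2,-1,0_2,-1_3$ | none | $r_{135}+r_{146}+r_{236}+r_{245}$ |
| $\mathcal F_2$ | $(1,1,0,-1,0,-1)$ | $2,1_2,-1,0_4,-1,-2$ | $14,25,26,35,56$ | $r_{156}+2r_{236}+r_{245}+\chi_{14}+\chi_{35}$ |
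| $\mathcal N_3$ | $(2,1,0,-2,0,-1)$ | $3,1,2,-1,1,0,-1,0,-2,-3$ | $14,16,24,26,35$ | $3r_{236}+r_{256}+\chi_{14}+\chi_{16}+\chi_{24}+2\chi_{35}$ |

Let $T_{\mathcal X}\subset T$ be the identity component of the common kernel of the characters in the relation. Solving these linear equations gives
$$T_{\mathcal X}=\operatorname{im}\lambda\quad(\mathcal X\ne\mathcal F_1),\qquad T_{\mathcal F_1}=\{\operatorname{diag}(p,p,q,q,z,z)\mid pqz=1\}.$$
To do so, note that $\chi_{ab}=r_a+r_b-r_e-r_f$, where $e,f$ are the indices outside both faces through $ab$. For example, in the last row $r_{236}=r_{256}=\chi_{14}=0$ gives $r_3=r_5=0$, $r_4=-r_1$ and $r_6=-r_2$. Then $\chi_{24}=0$ gives $r_1=2r_2$.

By the positive relation, the weights of $N^\lambda$ generate the whole real character space of $T/T_{\mathcal X}$ as a cone. So a point of $N^\lambda$ with all coordinates non-zero has closed $T$-orbit, and its stabilizer has identity component $T_{\mathcal X}$.

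Let $S'$ be the connected component of $\phi^{-1}(N^\lambda)$ through $A_*$. It is fixed pointwise by $T_{\mathcal X}$, so it lies in $\mathbb S_{\mathcal X}(\lambda)$. Let $Z$ be the centralizer of $\lambda$. Taking $\lambda$-invariants in the tangent space at $A_*$ shows that $Z\times S'\to\mathbb S_{\mathcal X}(\lambda)$ has surjective differential at $(1,A_*)$. Hence $\pi(S')$ is dense in $\mathfrak B_{\mathcal X}$. Since $H/T$ is finite, the slice theorem gives
$$\dim\mathfrak B_{\mathcal X}=\dim N^\lambda/\!/T=\dim N^\lambda-\dim(T/T_{\mathcal X}).$$
In the order of Table 2, $\dim N^\lambda=5,6,7,6,6,4,9,7$. We subtract $3$ for $\mathcal F_1$ and $4$ otherwise, and obtain $1,2,3,2,2,1,5,3$.

### 4.4. The decomposition is irredundant

Suppose that $\mathfrak B_{\mathcal X}\subset\mathfrak B_{\mathcal Y}$, with both indices among the eight. Let $A\in S'$ be generic. Its orbit is closed in $\mathbb{LG}^{ss}$, and its stabilizer has identity component $T_{\mathcal X}$.

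Since $\pi(A)\in\mathfrak B_{\mathcal Y}$ and $\mathbb B_{\mathcal Y}$ is closed and invariant, $A\in\mathbb B_{\mathcal Y}$. The limit taken in Subsection 4.1 stays in the closed orbit of $A$. Therefore $A\in\mathbb S_{\mathcal Y}(\lambda')$ for some conjugate $\lambda'$ of $\lambda_{\mathcal Y}$, and $\lambda'$ takes values in $T_{\mathcal X}$.

If $\mathcal X\ne\mathcal F_1$, then $\lambda'=\lambda^{\pm1}$, because both have coprime weights. By Subsection 4.1, inversion either fixes $\mathcal X$ or sends it to one of the four discarded indices. Comparing weights and types gives $\mathcal Y=\mathcal X$.

If $\mathcal X=\mathcal F_1$, the weights of $\lambda'$ come in equal pairs, so $\mathcal Y$ is $\mathcal F_1$ or $\mathcal F_2$. As $S'$ is connected and fixed by $\lambda'$, the lagrangians $A$ and $A_*$ have the same $\lambda'$-type. The top weight space of $\lambda'$ is $\bigwedge^2V'\wedge V''$, where $V',V''$ are two of $\langle v_1,v_2\rangle$, $\langle v_3,v_4\rangle$, $\langle v_5,v_6\rangle$. By (5) it meets $A_*$ in dimension $0$ or $2$, which excludes $\mathcal F_2$. This completes the proof of Theorem C. ∎
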